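\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The $K$-divisibility constant for $(U\oplus V,U)$]{A short calculation of the $K$-divisibility constant for the Hilbert couple $(U\oplus V,U)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ameur and Cwikel that $(U\oplus V,U)$ has $K$-divisibility constant $2/\sqrt3$ whenever $U$ and $V$ are non-zero Hilbert spaces. It starts from the definition and uses only concavity and the Cauchy--Schwarz inequality. The same method gives the sharp bound for all couples consisting of a Banach space and a closed subspace. We also give a direct proof, with a better upper bound, of their estimates for the two-dimensional couple $(\ell^2_2,\ell^\infty_2)$.
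\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

\noindent Our subject is the best constant in the $K$-divisibility theorem of Brudnyi and Krugljak \cite[Theorem 3.2.7]{bk}. That theorem concerns the Peetre functional of a Banach couple $\vec A=(A_0,A_1)$,
\[
K(t,a)=\inf\{\|b\|_{A_0}+t\|w\|_{A_1}: a=b+w,\ b\in A_0,\ w\in A_1\}.
\]

\begin{theorem}[Brudnyi--Krugljak]\label{bkthm}
For each Banach couple $\vec A$ and each $N\in\{2,3,\dots\}\cup\{\infty\}$, some finite constant $C$ has the following property. Whenever $a\in A_0+A_1$ and positive concave functions $\phi_n$ on $(0,\infty)$ satisfy $\sum_{n=1}^N\phi_n(1)<\infty$ and
\begin{equation}\label{hyp}
K(t,a)\le\sum_{n=1}^N\phi_n(t),\qquad t>0,
\end{equation}
one can write $a=\sum_{n=1}^N a_n$, with convergence in $A_0+A_1$, so that for every $n$
\begin{equation}\label{con}
K(t,a_n)\le C\phi_n(t),\qquad t>0.
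\end{equation}
\end{theorem}

We call such a constant \emph{$N$-admissible} for $\vec A$, and denote the infimum of the $N$-admissible constants by $\gamma_N(\vec A)$. The \emph{$K$-divisibility constant} is $\gamma(\vec A)=\gamma_\infty(\vec A)$. Theorem \ref{bkthm} serves here only to introduce these definitions. Our proofs use neither it nor any other result quoted in this section.

The bound $\gamma(\vec A)\le3+2\sqrt2$ holds for all couples \cite{cjm}, and $\gamma(\vec A)\le4$ holds for couples of lattices of measurable functions \cite{cw}. Dmitriev \cite{dm} discusses the limits of the method behind these bounds. Several results on individual couples, surveyed in the introduction of \cite{ac}, involve the number
\begin{equation}\label{kappa}
\kappa=\frac{3+2\sqrt2}{1+2\sqrt2}=\frac{5+4\sqrt2}{7}\approx1.5224 .
\end{equation}
As reported there, Podogova \cite{po} proved that $\gamma(C,C^1)\ge\kappa$, and Shvartsman (see the announcement in \cite{shv}) found that $\kappa$ is the largest value of $\gamma_2$ among couples contained in $\mathbb R^2$. His extremal couple $\vec S$ consists of $\ell^\infty_2$ and a line at angle $\pi/8$ to a coordinate axis.

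Ameur and Cwikel \cite[Theorems 3.1 and 3.2]{ac} obtained the exact value
\begin{equation}\label{main}
\gamma(U\oplus V,U)=\frac2{\sqrt3}
\end{equation}
for all non-zero Hilbert spaces $U$ and $V$. Their proof, the only one we know of, expresses $\gamma$ through norms of operators defined on couples of weighted $L^1$ spaces. This expression depends on the equivalent forms of Theorem \ref{bkthm} and on an extension of the Sedaev--Semenov theorem to infinite weights \cite{ckdiv}. For each vector in the plane they compute the error functional, construct a weighted $L^1$ couple which reproduces it, and solve the resulting extremal problem for operators. They then pass to general $U$ and $V$.

Our aim is to prove \eqref{main} without this apparatus. The point is that, for a space and a closed subspace, only the two values $t=0$ and $t=1$ in \eqref{hyp} matter. It is therefore enough to cut $a$ into two suitable vectors, and to share each of them proportionally among the $a_n$. The $K$-functional never has to be computed for $0<t<1$, and the dimensions of $U$ and $V$ play no role.

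In Section \ref{prelim} we turn this observation into a criterion for admissibility. In Subsection \ref{hc1} two applications of the Cauchy--Schwarz inequality then give \eqref{main}, for every $\gamma_N$ at once. The rest of the paper is not needed for that proof. Subsection \ref{gen} applies the criterion to Banach spaces and shows that $\gamma(\vec S)=\kappa$. Section \ref{lat} treats the other principal example of \cite{ac}, the couple $(\ell^2_2,\ell^\infty_2)$.

\section{Some conventions and a preliminary lemma}\label{prelim}

All couples are non-zero. We use real scalars, since regarding a complex space as a real one does not affect the definition of $\gamma_N$.

A non-negative concave function $\phi$ on $(0,\infty)$, such as $\phi_n$ or $K(\cdot,a)$, is non-decreasing. Setting $\phi(0)=\lim_{t\to0}\phi(t)$ extends it concavely to $[0,\infty)$. Both \eqref{hyp} and \eqref{con} then persist at $t=0$. For \eqref{hyp} this follows by dominated convergence, because $\phi_n(t)\le\phi_n(1)$ for $t\le1$.

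Each $K(t,\cdot)$, $t>0$, is an equivalent norm on $A_0+A_1$, and its triangle inequality has two familiar consequences. Every admissible constant is at least $1$: take the $\phi_n$ to be positive multiples of $K(\cdot,a)$ which add up to it. Also, an $N$-admissible constant is $2$-admissible: break $\phi_2$ into $N-1$ positive multiples of itself, and add up the corresponding elements.

Now let $X$ be a Banach space and let $U$ be a closed subspace with the inherited norm. For the couple $(X,U)$ we have $K(t,a)=\inf_{w\in U}(\|a-w\|+t\|w\|)$, and so
\begin{equation}\label{ends}
K(0,a)=\dist(a,U),\qquad K(1,a)=\|a\| .
\end{equation}

\begin{lemma}\label{crit}
Let $2\le N\le\infty$. A constant $C\ge1$ is $N$-admissible for $(X,U)$ if and only if every $a\in X$ can be written as $a=b+w$ with
\begin{equation}\label{cut}
w\in U,\qquad \|b\|\le C\dist(a,U),\qquad \|b\|+\|w\|\le C\|a\| .
\end{equation}
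\end{lemma}

\begin{proof}
Suppose that $a=b+w$ satisfies \eqref{cut} and \eqref{hyp}. Taking $t=0$ and $t=1$ in \eqref{hyp} gives
\[
\|b\|\le\sum_n C\phi_n(0),\qquad \|b\|+\|w\|\le\sum_n C\phi_n(1).
\]
If non-negative numbers satisfy $r\le\sum_n r_n<\infty$, then there are weights $\lambda_n\ge0$ with sum $1$ such that $\lambda_nr\le r_n$. (Take $\lambda_n=r_n/\sum_m r_m$, or any weights if this denominator vanishes.) Apply this first to $r=\|b\|$ and $r_n=C\phi_n(0)$, obtaining weights $\lambda_n$. Apply it next to $r=\|w\|$ and $r_n=C\phi_n(1)-\lambda_n\|b\|\ge0$, obtaining weights $\mu_n$. The elements
\[
a_n=\lambda_nb+\mu_nw
\]
form an absolutely convergent series with sum $a$, and
\[
K(t,a_n)\le\lambda_n\|b\|+\min\{1,t\}\,\mu_n\|w\|\le C\phi_n(t).
\]
Here the last inequality holds at $t=0$ and $t=1$ by the choice of the weights. It follows on $[0,1]$ because $\phi_n$ is concave, and on $[1,\infty)$ because $\phi_n$ is non-decreasing. Thus $C$ is $N$-admissible.

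Conversely, let $C$ be $N$-admissible, and hence $2$-admissible. Fix $a$ and put $d=\dist(a,U)$. If $d=0$ take $b=0$, and if $d=\|a\|$ take $w=0$. Otherwise
\[
\phi_1(t)=d\quad\text{and}\quad\phi_2(t)=K(t,a)-d\ge\min\{1,t\}(\|a\|-d)
\]
are positive concave functions with sum $K(t,a)$. So $a=b+w$ with $K(t,b)\le C\phi_1(t)$ and $K(t,w)\le C\phi_2(t)$. By \eqref{ends}, taking $t=0$ gives $w\in U$, and taking $t=1$ gives $\|b\|\le Cd$ and $\|w\|\le C(\|a\|-d)$. This proves \eqref{cut}.
\end{proof}

\section{On the $K$-divisibility constant for a space and a subspace}\label{hc}

\subsection{The Hilbert couple $(U\oplus V,U)$}\label{hc1}

We can now prove the theorem of Ameur and Cwikel, which is the case $N=\infty$ of the following statement.

\begin{theorem}\label{hilb}
Let $U\oplus V$ be the orthogonal sum of two non-zero Hilbert spaces. Then $\gamma_N(U\oplus V,U)=2/\sqrt3$ for $2\le N\le\infty$, and the infimum defining $\gamma_N$ is attained.
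\end{theorem}

\begin{proof}
We first verify \eqref{cut} with $C=2/\sqrt3$. Let $a=u+v$, where $u\in U$ and $v\in V$, so that $\dist(a,U)=\|v\|$. If $\|u\|\le\|v\|/\sqrt3$, then $\|a\|\le C\|v\|$ and we take $b=a$, $w=0$. Otherwise let $w$ be the positive multiple of $u$ of length $\|u\|-\|v\|/\sqrt3$, and let $b=a-w$. Then $\|b\|=(\frac13\|v\|^2+\|v\|^2)^{1/2}=C\|v\|$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\|b\|+\|w\|=\|u\|+\frac{\|v\|}{\sqrt3}\le\sqrt{1+\tfrac13}\,\|a\|=C\|a\| .
\end{equation}
By Lemma \ref{crit}, $2/\sqrt3$ is $N$-admissible.

Now let $C$ be any $N$-admissible constant. Choose unit vectors $e\in U$ and $f\in V$, and put $a=\sqrt3\,e+f$. Then $\dist(a,U)=1$ and $\|a\|=2$, so Lemma \ref{crit} gives $a=b+w$ with $w\in U$, $\|b\|\le C$ and $\|b\|+\|w\|\le2C$. Hence
\[
2\sqrt3=\langle a,e+\sqrt3f\rangle=\langle b,e+\sqrt3f\rangle+\langle w,e\rangle\le2\|b\|+\|w\|\le3C,
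\]
that is, $C\ge2/\sqrt3$.
\end{proof}

\begin{remark}
Several ingredients have antecedents. The extremal direction $\sqrt3\,e+f$ is the one found in \cite{ac}, and the numerical inequality in \eqref{cs} also ends the proof there. Our vector $b$ plays the part of the image, under the operator of \cite{ac}, of the atom of their measure space. Proportional sharing is used in the introduction of \cite{ac} for the trivial case $A_0=A_1$. Finally, \eqref{cut} amounts to $\|b\|+\min\{1,t\}\|w\|\le CK(t,a)$ for all $t$. So the first half of Lemma \ref{crit} can be viewed as a two-vector case of the passage from the ``strong fundamental lemma'' to $K$-divisibility \cite{ckdiv,cjm}. The simplification comes from seeing that two vectors already give the best constant, and that both directions can then be checked by hand.
\end{remark}

\subsection{A generalization to Banach spaces}\label{gen}

Lemma \ref{crit} makes no use of an inner product. It also identifies the worst case among all couples $(X,U)$.

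\begin{theorem}\label{ban}
If $U$ is a closed subspace of a Banach space $X$, then
\[
\gamma_2(X,U)=\gamma(X,U)\le\kappa ,
\]
where $\kappa$ is given by \eqref{kappa}. Equality holds when $X=\ell^\infty_2$ and $U$ is spanned by $(1,\tau)$, where $\tau=\tan(\pi/8)=\sqrt2-1$.
\end{theorem}

\begin{proof}
The two constants agree because \eqref{cut} does not involve $N$. For the upper bound we verify \eqref{cut} with $C=(1+\varepsilon)\kappa$, for any $\varepsilon>0$. We may assume that $a\notin U$ and $\|a\|=1$. Choose $u\in U$ with $\delta:=\|a-u\|\le(1+\varepsilon)\dist(a,U)$. If $\kappa\delta\ge1$, take $w=0$. Otherwise put
\[
\theta=\frac{1-\kappa\delta}{1-\delta}\in(0,1),\qquad w=\theta u,\qquad b=(1-\theta)a+\theta(a-u).
\]
Then $\|b\|\le1-\theta+\theta\delta=\kappa\delta$ and $\|w\|\le\theta(1+\delta)$, so $\|b\|+\|w\|\le1+2\theta\delta$. This is at most $\kappa$, because
\[
(1-\delta)(\kappa-1-2\theta\delta)=2\kappa\delta^2-(\kappa+1)\delta+\kappa-1,
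\]
and the quadratic on the right has discriminant $1+10\kappa-7\kappa^2=0$.

In the stated example take $a=(1,1)$. Since $a-\sqrt2\,(1,\tau)=(-\tau,\tau)$, we have $\dist(a,U)\le\tau$. If $a=b+w$ satisfies \eqref{cut}, comparing second coordinates gives
\[
1\le\|b\|+\tau\|w\|=(1-\tau)\|b\|+\tau(\|b\|+\|w\|)\le C\tau(2-\tau)=C/\kappa .\qedhere
\]
\end{proof}

\begin{remark}
Multiplying the norm of $A_1$ by a positive constant only rescales $t$, and so preserves $\gamma_N$. The example is therefore Shvartsman's couple, and the value of $\gamma_2$ for it is due to him. Theorem \ref{ban} shows that $\gamma(\vec S)=\kappa$ as well, whereas \cite{ac} placed this number between $\kappa$ and $2\sqrt{2/3}$. It likewise replaces the bound $2\sqrt{2/3}$ of \cite[Theorem 3.3]{ac}, for a line in a normed plane, by the sharp one.
\end{remark}

\section{Estimates for the couple $\vec X=(\ell^2_2,\ell^\infty_2)$}\label{lat}

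For this couple Ameur and Cwikel \cite[Section 4]{ac} proved that $\gamma(\vec X)>1$, and a variational argument gave them the upper bound $\frac{4+3\sqrt2}{4+2\sqrt2}\approx1.2071$. Here too one can work from the definition.

\begin{proposition}
We have $1<\gamma_2(\vec X)\le\gamma(\vec X)\le\frac12(1+2^{1/4})\approx1.0946$.
\end{proposition}

\begin{proof}
Since $\|z\|_\infty\le\|z\|_2\le\sqrt2\,\|z\|_\infty$ on $\mathbb R^2$, we have
\begin{equation}\label{ends2}
K(1,z)=\|z\|_\infty,\qquad K(\sqrt2,z)=\|z\|_2 .
\end{equation}

For the lower bound, let $a=(2,1)$ and
\[
\phi_1(t)=\min\{1,t\},\qquad \phi_2(t)=\min_{0\le s\le1}\bigl(\|a-(s,s)\|_2+ts\bigr)-1 .
\]
The function $\phi_2$ is concave, non-decreasing and at most $\sqrt5-1$. It equals $t$ for $t\le1$, because $\|a-(s,s)\|_2\ge2-s$, with equality at $s=1$. Since $K(t,a)\le2t$ and $K(t,a)\le1+\phi_2(t)$, condition \eqref{hyp} holds with $N=2$. If $\gamma_2(\vec X)$ were $1$, then \eqref{con}, \eqref{ends2} and compactness would give $a=a_1+a_2$ with
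\[
\|a_1\|_2\le1,\qquad\|a_2\|_\infty\le1,\qquad\|a_2\|_2\le\sqrt5-1 .
\]
As in \cite[Subsection 4.2]{ac}, the first coordinates leave no freedom: both must equal $1$. This forces $a_1=(1,0)$ and $a_2=(1,1)$, which is impossible since $\sqrt2>\sqrt5-1$.

For the upper bound, let $a$ satisfy \eqref{hyp} with $N=\infty$. We may assume that $\|a\|_2=1$. Put $s=1/\|a\|_\infty\in[1,\sqrt2]$ and $a_n=\lambda_na$, where $\lambda_n=\phi_n(s)/\sum_m\phi_m(s)$. The denominator is finite because $\phi_m(s)\le s\phi_m(1)$. Since $K(t,a)\le\min\{1,t/s\}$ and $\phi_n$ is positive and concave,
\[
K(t,a_n)\le\frac{\phi_n(s)\min\{1,t/s\}}{K(s,a)}\le\frac{\phi_n(t)}{K(s,a)} .
\]
Finally, \eqref{ends2} and the concavity of $K(\cdot,a)$ on $[1,\sqrt2]$ give
\[
K(s,a)\ge\frac{(\sqrt2-s)/s+(s-1)}{\sqrt2-1}
=\frac{s+\sqrt2/s-2}{\sqrt2-1}
\ge\frac{2\cdot2^{1/4}-2}{\sqrt2-1}=\frac2{1+2^{1/4}} .\qedhere
\]
\end{proof}

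\end{document}
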